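# Sparse Independent Component Analysis via Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension $p$, the known polynomial-time methods for kurtosis-based independent component analysis (ICA) need a sample size $n$ of order $p^2$ or more. When $p$ exceeds $n$, it is natural to assume that each non-Gaussian source is a combination of at most $s$ observed variables. We determine, up to logarithms, the sample size that efficient methods need under this assumption. By regressing artificial responses on the data with the Lasso, we obtain a polynomial-time algorithm, Lasso-ICA, that never whitens. It finds every source whose $m$-th cumulant is bounded away from zero once $n$ is of order $s^m\log p$, up to factors of $\log n$, and it then attains the minimax rate. The number of such sources, their supports and the covariance matrix are unknown, and only finitely many moments are required. A low-degree lower bound has the same exponent $m$. The result applies to sparse linear causal models with arbitrary feedback and to sparse clustering with unknown covariance.

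## 1 Introduction

Many data sets in genomics and imaging record far more variables than subjects, and the variables are mixtures of hidden signals. The standard description is the ICA model (Comon, 1994)

$$x=A\xi,\qquad W=A^{-1},\qquad \xi_k=w_k^\top x. \tag{1}$$

Here $A$ is an unknown invertible $p\times p$ matrix, and the sources $\xi_1,\dots,\xi_p$ are independent with mean zero and variance one. Fix an integer $m\ge3$ and let $\kappa_k$ be the $m$-th cumulant of $\xi_k$. The usual choices are skewness ($m=3$) and kurtosis ($m=4$). The task is to find every source for which $|\kappa_k|$ is not small. In classical ICA all $p$ sources are of this kind. In projection pursuit and non-Gaussian component analysis (Risk et al., 2019), an unknown number of them are Gaussian.

Auddy and Yuan (2023) settled the unstructured problem with $m=4$. About $p$ observations suffice statistically, whereas low-degree polynomial algorithms need about $p^2$. For $p\gg n$, a natural assumption is that each $w_k$ has at most $s$ nonzero entries. Bickel et al. (2018) showed that $s$-sparse projections create no spurious non-Gaussianity when $s\log p=o(n)$, but searching over them takes time $p^{\Omega(s)}$. The supports cannot in general be read from second moments, because $\Sigma=\mathrm{var}(x)$ is the identity whenever $W$ is orthogonal.

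Can the sources be found in polynomial time from $\mathrm{poly}(s)\log p$ observations, and with what power of $s$? We answer the first question affirmatively. The power is $m$, where necessity is meant in the low-degree sense.

**The main idea.** Lin, Zhao and Liu (2019) had to estimate a sparse vector $\Sigma^{-1}\psi$ when neither $\Sigma$ nor $\psi$ could be estimated consistently. Their Lasso-SIR writes the estimate of $\psi$ as a covariance between $x$ and an artificial response, and then runs the Lasso on that response.

We apply this device to the cumulant vector $\psi=\mathrm{cum}(x,u^\top x,\dots,u^\top x,v^\top x)$. Two facts make it work. First, $\Sigma^{-1}\psi$ is a combination of the $w_k$ with summable coefficients, even if $u$ and $v$ are dense. Second, the Lasso estimates each of these coefficients more accurately than its usual prediction bound suggests. We can therefore multiply vectors coordinatewise in the unknown basis of sources. We use this multiplication to shrink strong sources that mask weak ones and, after a randomized step that breaks ties, to amplify one source at a time.

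**Connection to other work.** Penalized versions of ICA were proposed by Zhang et al. (2009) and Heinonen and Virta (2025). Abrahamsen and Rigollet (2018) study a different model, in which $A$ is sparse and random. We know of no earlier polynomial-time guarantee for a general sparse $W$ with $p\gg n$.

More is known when $W$ comes from an acyclic graph (Wang and Drton, 2020; Oh et al., 2025), where the methods rely on a causal ordering. For graphs with feedback, Drton et al. (2025) treat disjoint cycles and Dai et al. (2024) work within Markov blankets. Finite-sample questions are studied by Madaleno et al. (2026) and Oh et al. (2026).

Several of our tools are borrowed. The power step is that of FastICA (Hyvärinen and Oja, 1997). The artificial response uses a formula of Good (1975). The semidefinite constraints are modeled on Vu et al. (2013) and Gao et al. (2017). Isolating a component by a lucky Gaussian draw is standard in tensor decomposition (Anandkumar et al., 2014; Ma et al., 2016). The computational lower bound is a routine low-degree version of the sparse hidden-direction construction of Diakonikolas et al. (2017). Our contribution is the algorithm that meets this bound for any number of sources.

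Section 2 describes the algorithm and Section 3 states its guarantees. Section 4 gives two applications and Section 5 discusses limitations. The proofs are in the appendix.

## 2 Sparse ICA for High Dimensional Data

***Notations.*** We write $\|\cdot\|$ for the Euclidean norm and $\|b\|_G^2=b^\top Gb$ for $G\succeq0$. For matrices, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise norms. The vector $c_{-k}$ is $c$ with its $k$-th entry set to zero.

The *source coordinates* of $u\in\mathbb R^p$ are $u^\circ=A^\top u$. Thus $u^\top x=\langle u^\circ,\xi\rangle$, $\mathrm{var}(u^\top x)=\|u^\circ\|^2$ and $w_k^\circ=e_k$. The $k$-th column of $A$ is $a_k=\Sigma w_k$. Put

$$r=m-2,\quad \mathcal N=\{k:\kappa_k\ne0\},\quad \varrho_k=|\kappa_k|^{1/r},$$

$$\|c\|_*=\max_k\varrho_k|c_k|,\qquad D(c)=\mathrm{diag}(\kappa_kc_k^r).$$

The algorithm is given a threshold $\kappa\in(0,1]$, a moment bound $K$, and a bound $R\ge1$ on $\|w_k\|_1$ for $k\in\mathcal N$. Let $\bar\varrho\ge1$ be a bound on the $\varrho_k$ that depends only on $(m,K)$. Generic constants $C$ depend only on $(m,K,\kappa)$. The algorithm also uses a small constant $\eta$, and $C_\eta$ may depend on it as well.

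***A brief review of cumulant methods.*** Cumulants are multilinear and add over independent summands. Hence, with $u^\top x$ repeated $r$ times,

$$\psi(u,v):=\mathrm{cum}(x,u^\top x,\dots,u^\top x,v^\top x)=A\,D(u^\circ)v^\circ .$$

The vector $\Sigma^{-1}\psi(u,v)=W^\top D(u^\circ)v^\circ$ therefore has source coordinates $D(u^\circ)v^\circ$. FastICA iterates $u\mapsto\Sigma^{-1}\psi(u,u)$. Its sample version needs an invertible sample covariance matrix.

***The artificial response.*** Take a group of $m$ observations $x^{(0)},\dots,x^{(m-1)}$, let $\omega=e^{2\pi\sqrt{-1}/m}$, and set

$$z=\sum_{i=0}^{m-1}\omega^ix^{(i)},\qquad \tilde y=\mathrm{Re}\big[(u^\top z)^r(v^\top z)\big].$$

Then

$$\mathbb E[x^{(0)}\tilde y]=\psi(u,v). \tag{2}$$

To see this, expand the expectation of the $m$ factors as a sum over partitions of products of cumulants. A block of size $j<m$ that omits $x^{(0)}$ carries the factor $\sum_i\omega^{ij}=0$. Only the one-block partition remains, and it equals $\psi(u,v)$ by independence.

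A *batch* consists of $N$ groups. Let $\ell=C_\eta\log(np)$ and $\mu=\sqrt{\ell/N}$. From a batch we compute, by entrywise medians of means, the estimates

- $\hat\psi(u,v)$ of $\mathbb E[x^{(0)}\tilde y]$;
- $\hat T(u,v)$ of $\mathbb E[(v^\top x^{(0)})\tilde y]=v^{\circ\top}D(u^\circ)v^\circ$;
- $\hat S(u,v)$ of $\mathbb E[(u^\top x)(v^\top x)]=\langle u^\circ,v^\circ\rangle$.

One batch is reserved for $\hat\Sigma=N^{-1}\sum_{i\le N}\bar x_i\bar x_i^\top$, where $\bar x$ is $x$ with each entry clipped to $[-\mu^{-1/3},\mu^{-1/3}]$. With $\lambda=C\mu$ for a sufficiently large $C$, define

$$\mathrm{Las}(u,v)\in\arg\min_b\ \tfrac12b^\top\hat\Sigma b-\hat\psi(u,v)^\top b+\lambda\|b\|_1. \tag{3}$$

With ordinary sample moments, (3) would be exactly the Lasso of $\tilde y$ on $x^{(0)}$. We use robust moments to allow heavy tails.

To *normalize* $u$ is to divide it by $\hat S(u,u)^{1/2}$; zero vectors are discarded. A *power step* replaces a normalized $u$ by the normalization of $\mathrm{Las}(u,u)$.

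***The Lasso-ICA algorithm.*** Since $w_k^\top a_k=1$, every $k\in\mathcal N$ has a variable $j$ with

$$|A_{jk}|\ge1/R. \tag{4}$$

Suppose first that $\mathcal N=\{k\}$. The target of $\mathrm{Las}(e_j,e_j)$ is then $\kappa_kA_{jk}^{m-1}w_k$, and the Lasso error is of order $R\mu$. This suggests the requirement $\mu\ll R^{-m}$.

With many sources, there are two obstacles. The first is that stronger sources may mask $\xi_k$ in every variable. Algorithm 1 shrinks the large source coordinates of $e_j$ and nearly preserves the small ones.

> **Algorithm 1 (Flattening variable $j$).**
> 1. Let $u_0=e_j$ and $t_i=4m\bar\varrho\,(1-\frac1{2m})^i$.
> 2. For $i=0,1,\dots$, while $t_i\ge\kappa/R$, record the pair $(u_i,t_i)$ and set
> $$v_i=t_i^{-r}\mathrm{Las}(u_i,u_i),\qquad u_{i+1}=u_i-t_i^{-r}\mathrm{Las}(u_i,v_i).$$

The second obstacle is that about $R^2$ sources may be tied. For example, if $m=4$, the $\kappa_k$ are equal and $W$ consists of normalized Hadamard blocks, then every $e_j$ is a fixed direction of FastICA. Algorithm 2 builds a Gaussian law under which any of the tied sources has a chance to dominate.

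> **Algorithm 2 (Random starts from a pair $(u,t)$).**
> 1. Let $\hat M$ be the symmetric part of the matrix with columns $t^{-r}\hat\psi(u,e_i)$, $i\le p$. Let $\Gamma=(2\bar\varrho R/\eta\kappa)^2$.
> 2. Find symmetric matrices $F_+,F_-,E_+,E_-$ such that
> $$F_\pm\succeq0,\quad \hat\Sigma F_\pm\hat\Sigma\preceq2\hat\Sigma,\quad \mathrm{tr}(\hat\Sigma F_\pm)\le2\Gamma,\quad \|F_\pm\|_1\le\Gamma R^2,$$
> $$\pm\big(\hat M-\hat\Sigma(F_+-F_-)\hat\Sigma\big)\preceq\eta\hat\Sigma+E_\pm,\quad \|E_\pm\|_\infty\le\eta/R^2.$$
> 3. Return $\lceil6\Gamma^{128/\eta^2}\log(np)\rceil$ independent draws from $N(0,F_++F_-)$.

Many of these starts lead nowhere useful. The main algorithm removes them by testing whether $D(u^\circ)$ has rank one.

> **Algorithm 3 (Lasso-ICA).** Let $J=\lceil2\log_2n\rceil+1$.
> 1. Run Algorithm 1 for every $j\le p$, and Algorithm 2 for every recorded pair.
> 2. Normalize each draw and apply $J$ power steps. Call the resulting list $\mathcal U$.
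> 3. Accept $u\in\mathcal U$ if $|\hat T(u,u)|\ge\kappa/2$ and
> $$|\hat T(u,v)-\hat T(u,u)\hat S(u,v)^2|\le\eta\quad\text{for all }v\in\mathcal U.$$
> 4. Keep a maximal family of accepted vectors with pairwise $|\hat S|\le1/2$.
> 5. Apply $J$ power steps to each kept vector, then one final power step, and return the results.

The computation before the final step consists of $O(\log n)$ sequential layers. Each layer uses a new batch from the first half of the data, shared by all its parallel computations, so $N\asymp n/\log n$. The final step, including its own $\hat\Sigma$, uses three batches from the second half. Its value of $\mu$ is $\mu_*\asymp\sqrt{\ell/n}$.

**Remark 1.** Problem (3) is a convex quadratic program. Step 2 of Algorithm 2 is a semidefinite program with a bounded feasible set. The proof uses its constraints only up to constant factors, so inverse-polynomial numerical accuracy is enough.

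## 3 Consistency of Lasso-ICA

We use the following conditions.

- **A1)** $\mathbb E|\xi_k|^{\max(2m,10)}\le K$ for all $k$, and $\mathrm{var}(x_j)\le1$ for all $j$.
- **A2)** $\|w_k\|_1\le R$ for all $k\in\mathcal N$.
- **A3)** Each $w_k$ with $k\in\mathcal N$ has at most $s$ nonzero entries, and $\lambda_{\min}(\Sigma)\ge\phi^2>0$.

The variance bound in A1 only fixes the units. Condition A3 implies A2 with $R=\sqrt s/\phi$. Nothing is assumed about the size of $\mathcal N$, the signs of the cumulants, the overlaps of the supports or the largest eigenvalue of $\Sigma$. The first theorem needs no eigenvalue condition at all.

**Theorem 1 (Consistency of Lasso-ICA).** *Assume A1 and A2. There are constants $\eta$ and $C$, depending only on $(m,K,\kappa)$, such that the following holds whenever*

$$n\ge C\,R^{2m}\log(np)\,(\log n)^2,\qquad n\ge 2. \tag{5}$$

*Algorithm 3 runs in time $(np)^C$. With probability at least $1-1/(np)$, its output can be indexed as $\{\hat w_k:k\in\hat I\}$ and signed so that*

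$$\{k:|\kappa_k|\ge\kappa\}\subseteq\hat I\subseteq\{k:|\kappa_k|\ge\kappa/4\},\qquad \max_{k\in\hat I}\|\hat w_k-w_k\|_\Sigma^2\le CR\sqrt{\frac{\log(np)}n}.$$

The loss $\|\hat w_k-w_k\|_\Sigma^2$ is the mean squared error in reconstructing $\xi_k$ from a new observation. Under exact sparsity, the same algorithm converges faster.

**Theorem 2 (Rate under sparsity).** *Assume A1, A3 and (5) with $R=\sqrt s/\phi$. On the event of Theorem 1,*

$$\max_{k\in\hat I}\|\hat w_k-w_k\|^2\le\frac{C}{\phi^4}\cdot\frac{s\log(np)}n .$$

For the lower bounds, let $\varphi$ be the standard normal density. Let $\nu$ have density $(1+h)\varphi$, with $\chi^2=\int h^2\varphi<\infty$. Suppose its first $m-1$ moments are those of $N(0,1)$ and its $m$-th moment is not. An example is obtained by taking $h\varphi$ to be a small multiple of the $m$-th derivative of a smooth bump function.

For a unit vector $v$, let $P_v$ have density $1+h(v^\top x)$ with respect to $P_0=N(0,I_p)$. This is model (1) with $\Sigma=I_p$, one source $v^\top x\sim\nu$, and $p-1$ Gaussian sources.

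**Theorem 3 (Lower bounds).** *Let $2\le s\le\sqrt p$.*

*(i) Let $\mathbb P$ be the mixture of $P_v^{\otimes n}$ over $v=\mathbf 1_S/\sqrt s$, with $S$ a uniform random subset of size $s$. Let $\mathbb Q=P_0^{\otimes n}$. Every polynomial $f$ of degree at most $q$ in the data satisfies*

$$(\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f)^2\le\big(e^{\chi^2n(q/s)^m}-1\big)\,\mathrm{var}_{\mathbb Q}(f).$$

*(ii) Suppose that $h$ is Lipschitz, $h\ge-1/2$, and $p$ is sufficiently large. For every estimator $\hat v$, there is an $s$-sparse unit vector $v$ with*

$$\mathbb E_v\min_\pm\|\hat v\pm v\|^2\ge c_\nu\min\{1,\,s\log(p/s)/n\}.$$

Lasso-ICA distinguishes $\mathbb P$ from $\mathbb Q$, since its output is empty under $\mathbb Q$ and nonempty under $\mathbb P$. Conversely, any accurate estimator of $v$ gives such a test, by checking one cumulant on fresh data. The three theorems therefore give the following.

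**Corollary 1.** *Fix $m,K,\kappa,\phi$, $\delta>0$ and $b\ge2$, with $K,\kappa$ admitting a law $\nu$ as in Theorem 3(ii). Let $s\to\infty$ with $s^2\le p\le s^b$. If $n\ge s^{m+\delta}$, Lasso-ICA finds the sources in polynomial time, and it is minimax rate optimal provided $\log n=O(\log p)$. If $n\le s^{m-\delta}$, no polynomial of degree at most $s^{\delta/2m}$ separates $\mathbb P$ from $\mathbb Q$.*

**Remark 2.** Bounds like (i) are the standard evidence for computational hardness (Kunisky et al., 2019). They are not theorems about all polynomial-time algorithms. The barrier is not statistical: under A3 with fixed $\phi$, applying the test in step 3 to a net of all $s$-sparse directions gives any fixed accuracy from $O(s\log p)$ observations.

## 4 Applications

***Causal models with arbitrary feedback.*** Let $x=Bx+\epsilon$, where $B$ has zero diagonal, $I-B$ is invertible, and the errors are independent and centered with variances $\sigma_k^2>0$. This is model (1) with $W=\mathrm{diag}(\sigma)^{-1}(I-B)$. The rows of $W$ are $s$-sparse when every variable has fewer than $s$ parents. The support of $W$, up to the order of its rows, determines the equivalence class of the graph (Lacerda et al., 2008; Drton et al., 2025). Theorem 2 immediately gives the following.

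**Corollary 2.** *Assume A1 and A3 with fixed $\phi$. Suppose that $|\kappa_k|\ge\kappa$ for all $k$, and that the nonzero entries of $W$ have magnitude at least $\beta$. If*

$$n\ge C_\phi\{s^m(\log n)^2+s/\beta^2\}\log(np),$$

*then thresholding the output of Lasso-ICA at $\beta/2$ recovers the equivalence class with probability at least $1-1/(np)$.*

The cycles may overlap, their gains may exceed one, and the out-degrees are unrestricted. The exponent in the running time does not depend on $s$.

***Sparse clustering with unknown covariance.*** Let $x=Y\theta+g$, where $Y$ is a uniform sign and $g\sim N(0,\Sigma_0)$ is independent of $Y$. Suppose the discriminant direction $b_0=\Sigma_0^{-1}\theta$ is $s$-sparse. This model is studied by Azizyan et al. (2015) and Verzelen and Arias-Castro (2017). Cai et al. (2019) obtain optimal rates given a suitable initial value.

The variable $b_0^\top x$ is independent of the Gaussian family $\{u^\top x:u\perp\theta\}$. Hence (1) holds with one non-Gaussian source, whose fourth cumulant is $-2\{\theta^\top b_0/(1+\theta^\top b_0)\}^2$.

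Suppose the variances are bounded, and that $\theta^\top b_0$ and $\lambda_{\min}(\Sigma_0)$ are bounded below. By Theorem 2, the direction of $b_0$ is estimated with squared error $O(s\log(np)/n)$ once $n\gtrsim s^4\log(np)(\log n)^2$, with no initial value supplied. Theorem 3(i), with $\nu$ a symmetric normal mixture, matches the exponent 4.

## 5 Discussion

The artificial response of Lin, Zhao and Liu was designed to estimate a few regression directions. Used repeatedly, it replaces whitening in ICA and separates as many as $p$ sources. The sample size is, up to logarithms, the one already required for a single hidden source.

The results have two limitations. First, Theorem 3 uses Gaussian sources. It shows that the exponent $m$ is sharp when the number of informative sources is unknown. If all $p$ sources are promised to have large cumulants, Theorems 1 and 2 still apply, but we do not prove that the exponent remains sharp. Second, the exponent in the running time depends on $(m,K,\kappa)$ and is large because of the random starts. We make no claim about practical performance and report no simulations.

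## Appendix: Proofs of Theorems 1, 2 and 3

We first choose $\eta$ small, then $\varepsilon$ small depending on $\eta$. Finally we take the constant in (5) so large that

$$\mu\le\varepsilon R^{-m},\qquad\text{and hence}\qquad R\mu\le\varepsilon R^{-(r+1)},\quad R^3\mu\le\varepsilon. \tag{6}$$

Below, $C$ depends on neither $\eta$ nor $\varepsilon$, and $C_\eta$ does not depend on $\varepsilon$.

### A.1 Assistant Lemmas

#### A.1.1 Concentration Inequalities

We use three standard facts about $N$ i.i.d. observations. Each fails with probability at most $2e^{-\ell}$.

- If the variance is at most $\sigma^2$, the median of $\lceil8\ell\rceil$ block means errs by at most $C\sigma\mu$ (Lugosi and Mendelson, 2019, Theorem 2).
- If the variables are also bounded by $L$, the sample mean errs by at most $C(\sigma\mu+L\mu^2)$ (Bernstein's inequality).
- For a separable class of such variables, the largest error $Z$ of the sample means is at most $2\mathbb EZ+C(\sigma\mu+L\mu^2)$ (Talagrand's inequality; Boucheron et al., 2013, Chapter 12).

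By the Marcinkiewicz–Zygmund inequality, the $L^{\max(2m,10)}$ norm of $u^\top x$ is at most $C\|u^\circ\|$. By Hölder's inequality and the first fact, if $\|u^\circ\|,\|v^\circ\|\le3$, then $\hat T(u,v)$ and every entry of $\hat\psi(u,v)$ err by at most $C\mu$. For any $u,v$, the estimate $\hat S(u,v)$ errs by at most $C\mu\|u^\circ\|\|v^\circ\|$. In particular, normalized vectors satisfy $|\|u^\circ\|-1|\le C\mu$.

The inputs to each layer are independent of its batch, and the algorithm computes at most $(np)^{C_\eta}$ estimates. With a large enough constant in $\ell$, all these bounds and those of the next lemma hold together with probability at least $1-1/(2np)$. We work on this event.

#### A.1.2 The Clipped Covariance Matrix

Clipping follows Fan et al. (2021), and part (b) is a small-ball bound in the manner of Mendelson (2015).

**Lemma 1.** *With probability at least $1-Cp^2e^{-\ell}$:*

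*(a) $\|\hat\Sigma-\Sigma\|_\infty\le C\mu$, and $\zeta_k:=\hat\Sigma w_k-a_k$ satisfies $\|\zeta_k\|_\infty\le C\mu$ for all $k\in\mathcal N$;*

*(b) $\|\Delta^\circ\|\le C\|\Delta\|_{\hat\Sigma}+C\mu\|\Delta\|_1$ for all $\Delta\in\mathbb R^p$.*

*Proof.* Let $L=\mu^{-1/3}$, so that $L\ge R$ by (6). The tenth moment bound gives

$$\|x_j-\bar x_j\|_{L^2}\le CL^{-4}\le C\mu/R,\qquad \|x_j-\bar x_j\|_{L^4}\le CL^{-3/2}\le C/R.$$

Let $b$ be one of the $e_i$, or one of the $w_k$ with $k\in\mathcal N$. Then $\|b^\circ\|\le1$ and $\|b\|_1\le R$. Hence $\|b^\top(x-\bar x)\|_{L^2}\le C\mu$ and $\|b^\top\bar x\|_{L^4}\le C$.

The variable $\bar x_j\,b^\top\bar x$ thus has mean within $C\mu$ of $(\Sigma b)_j$ and variance at most $C$. It is bounded by $L^2R\le1/\mu$. Bernstein's inequality gives (a).

For (b), interpolation between $L^1$ and $L^4$ gives $\mathbb E|\Delta^\top x|\ge\|\Delta^\circ\|/C$. Therefore

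$$\mathbb E|\Delta^\top\bar x|\ge\|\Delta^\circ\|/C-C\mu\|\Delta\|_1.$$

Let $Z$ be the supremum over $\|\Delta\|_1\le1$ of $\big|N^{-1}\sum_i|\Delta^\top\bar x_i|-\mathbb E|\Delta^\top\bar x|\big|$. By symmetrization with random signs $\epsilon_i$, contraction and Bernstein's maximal inequality,

$$\mathbb EZ\le4\,\mathbb E\Big\|\frac1N\sum_i\epsilon_i\bar x_i\Big\|_\infty\le C(\mu+L\mu^2)\le C\mu.$$

Talagrand's inequality gives $Z\le C\mu$. Finally, $\|\Delta\|_{\hat\Sigma}\ge N^{-1}\sum_i|\Delta^\top\bar x_i|$. ∎

A consequence of (a) is

$$|w_k^\top\hat\Sigma w_l-\mathbf 1\{k=l\}|\le CR\mu\qquad(k,l\in\mathcal N). \tag{7}$$

#### A.1.3 The Lasso in Source Coordinates

**Lemma 2.** *Let $\|u^\circ\|,\|v^\circ\|\le3$ and $\|u^\circ\|_*\le t$. Put $y=D(u^\circ)v^\circ$ and $b=\mathrm{Las}(u,v)$. Then*

*(i) $\|b^\circ-y\|_*\le CR\mu$;*

*(ii) $\|b^\circ-y\|^2\le CR\mu\,t^{r-1}$;*

*(iii) under A3 with $R=\sqrt s/\phi$, $\|b^\circ-y_ke_k\|\le C(\|y_{-k}\|_1+R\mu)$ for every $k\in\mathcal N$.*

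*Proof.* The vector $y$ is supported on $\mathcal N$. By Cauchy–Schwarz,

$$\|y\|_1\le\|u^\circ\|_*^{r-1}\sum_l\varrho_l|u_l^\circ v_l^\circ|\le C\min(1,t^{r-1}).$$

Let $b^*=\sum_ly_lw_l$. Then $b^{*\circ}=y$, $\Sigma b^*=\psi(u,v)$ and $\|b^*\|_1\le R\|y\|_1$. By Lemma 1(a) and the choice of $\lambda$,

$$\|\hat\psi-\hat\Sigma b^*\|_\infty\le C\mu+C\mu\|y\|_1\le\lambda/2. \tag{8}$$

In particular, the objective in (3) is coercive and has a minimizer.

Put $\Delta=b-b^*$. Comparing the objective at $b$ and at $b^*$ gives

$$\tfrac12\|\Delta\|_{\hat\Sigma}^2\le\tfrac\lambda2\|\Delta\|_1+\lambda(\|b^*\|_1-\|b\|_1)\le2\lambda\|b^*\|_1-\tfrac\lambda2\|\Delta\|_1.$$

So $\|\Delta\|_1\le4R\|y\|_1$ and $\|\Delta\|_{\hat\Sigma}^2\le4\lambda R\|y\|_1$. Lemma 1(b) now gives (ii), because $R\mu\|y\|_1\le C$.

The optimality condition $\|\hat\Sigma b-\hat\psi\|_\infty\le\lambda$ and (8) give $\|\hat\Sigma\Delta\|_\infty\le3\lambda/2$. For $k\in\mathcal N$,

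$$|\Delta_k^\circ|=|a_k^\top\Delta|\le|w_k^\top\hat\Sigma\Delta|+|\zeta_k^\top\Delta|\le\tfrac32R\lambda+C\mu\|\Delta\|_1\le CR\mu.$$

Since $\varrho_k=0$ outside $\mathcal N$, this proves (i).

For (iii), redefine $\Delta=b-y_kw_k$ and let $S$ be the support of $w_k$. By (7), $\|b^*-y_kw_k\|_{\hat\Sigma}\le2\|y_{-k}\|_1$. Comparing the objective at $b$ and at $y_kw_k$, and using (8),

$$\tfrac12\|\Delta\|_{\hat\Sigma}^2\le2\|y_{-k}\|_1\|\Delta\|_{\hat\Sigma}+2\lambda\|\Delta_S\|_1-\tfrac\lambda2\|\Delta\|_1.$$

By A3 and Lemma 1(b), $\|\Delta_S\|_1\le R\|\Delta^\circ\|\le CR\|\Delta\|_{\hat\Sigma}+CR\mu\|\Delta\|_1$. Since $R\mu$ is small,

$$\tfrac12\|\Delta\|_{\hat\Sigma}^2+\tfrac\lambda4\|\Delta\|_1\le\alpha\|\Delta\|_{\hat\Sigma},\qquad\alpha=C(\|y_{-k}\|_1+R\mu)\le C.$$

Thus $\|\Delta\|_{\hat\Sigma}\le2\alpha$ and $\lambda\|\Delta\|_1\le8\alpha^2$. One more use of Lemma 1(b) gives (iii). ∎

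#### A.1.4 Properties of the Flattened Vectors

For a recorded pair $(u,t)$, let $d_1,\dots,d_p$ be the diagonal entries of $t^{-r}D(u^\circ)$. Put $\delta_0=(16m)^{-r}$.

**Proposition 1.** *Every recorded pair satisfies $\|u^\circ\|\le2$ and $\max_l|d_l|\le1$. For every $k$ with $|\kappa_k|\ge\kappa/4$, some recorded pair has $|d_k|\ge\delta_0$.*

*Proof.* Fix $j$. We show by induction that $\|u_i^\circ\|\le2$ and $\|u_i^\circ\|_*\le t_i$. This holds for $i=0$, where $\|u_0^\circ\|\le1$.

Suppose it holds at step $i$. Then $D_i=t_i^{-r}D(u_i^\circ)$ is diagonal with entries in $[-1,1]$. By Lemma 2 and (6), the error $f_i'=v_i^\circ-D_iu_i^\circ$ satisfies

$$\|f_i'\|_*\le\frac{C\varepsilon}R(Rt_i)^{-r},\qquad\|f_i'\|\le C\sqrt\varepsilon\,(Rt_i)^{-(r+1)/2}. \tag{9}$$

Since $Rt_i\ge\kappa$, we get $\|v_i^\circ\|\le3$. So Lemma 2 also applies to the second regression, and

$$u_{i+1}^\circ=(I-D_i^2)u_i^\circ+f_i,$$

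where $f_i$ again satisfies (9). The $t_i$ decrease geometrically and are at least $\kappa/R$. Hence

$$\sum_{h\le i}\|f_h\|_*\le C\varepsilon/R,\qquad\sum_{h\le i}\|f_h\|\le C\sqrt\varepsilon. \tag{10}$$

As $I-D_i^2$ is a contraction, $\|u_{i+1}^\circ\|\le1+C\sqrt\varepsilon\le2$.

On $[0,1]$, the function $y(1-y^{2r})$ is at most $1-\frac1{2r+1}=1-\frac1{2m-3}$. Therefore

$$\|u_{i+1}^\circ\|_*\le\Big(1-\frac1{2m-3}\Big)t_i+\frac{C\varepsilon}R\le t_{i+1}.$$

This completes the induction.

Now let $|\kappa_k|\ge\kappa/4$, choose $j$ by (4), and put $y_i=\varrho_k|u_{i,k}^\circ|$. Then $\kappa/(4R)\le y_0\le\bar\varrho$. Let $i^*$ be the last index with $t_{i^*}\ge4my_0$. This pair is recorded, and $t_{i^*}\le8my_0$.

By (10), $y_i\le2y_0$ throughout. Since also $y_i\le t_i$,

$$y_{i+1}\ge y_i-y_i(y_i/t_i)^{2r}-\|f_i\|_*\ge y_i-8y_0^3t_i^{-2}-\|f_i\|_*.$$

Moreover, $\sum_{i<i^*}t_i^{-2}\le2m\,t_{i^*}^{-2}\le1/(8my_0^2)$. It follows that

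$$y_{i^*}\ge y_0-y_0/m-C\varepsilon/R\ge y_0/2\ge t_{i^*}/(16m).$$

For this pair, $|d_k|=(y_{i^*}/t_{i^*})^r\ge\delta_0$. ∎

#### A.1.5 Properties of the Random Starts

Say that $u$ is *$k$-dominated* if $u_k^\circ\ne0$ and $\|u^\circ_{-k}\|_*\le\varrho_k|u_k^\circ|/8$. Let

$$\tau_k(u)=\|u_{-k}^\circ\|/|u_k^\circ|,\qquad\tau_0=24\sqrt\Gamma/\delta_0\le C_\eta R.$$

Both domination and $\tau_k$ are unchanged by rescaling $u$.

**Proposition 2.** *The program in Algorithm 2 is feasible for every recorded pair. Suppose $|\kappa_k|\ge\kappa/4$ and $|d_k|\ge\delta_0$. Then, for any feasible point, a draw $g$ is $k$-dominated with $\tau_k(g)\le\tau_0$ with probability at least $\frac12\Gamma^{-128/\eta^2}$.*

*Proof.* Let $M=\sum_ld_la_la_l^\top$. By (2) and (6),

$$\|\hat M-M\|_\infty\le C\mu t^{-r}\le C\varepsilon/R^2. \tag{11}$$

*Feasibility.* Let $H=\{l:|d_l|>\eta\}\subseteq\mathcal N$. Each $l\in H$ has $\varrho_l|u_l^\circ|\ge\eta t\ge\eta\kappa/R$. Since $\|u^\circ\|\le2$, we get $|H|\le\Gamma$. Take

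$$F_\pm=\sum_{l\in H}\max(\pm d_l,0)\,w_lw_l^\top.$$

Then $F_\pm\succeq0$ and $\|F_\pm\|_1\le\Gamma R^2$.

By (7), the Gram matrix of the vectors $\hat\Sigma^{1/2}w_l$, $l\in H$, has operator norm at most $1+C\Gamma R\mu\le1+C_\eta\varepsilon\le2$. Thus $\hat\Sigma^{1/2}F_\pm\hat\Sigma^{1/2}\preceq2I$, and this matrix has rank at most $\Gamma$. This gives the other two constraints on $F_\pm$.

Write $\hat\Sigma w_l=a_l+\zeta_l$, and note that $\sum_{l\in H}|A_{il}|\le\sqrt\Gamma$ for every $i$. Then

$$\hat M-\hat\Sigma(F_+-F_-)\hat\Sigma=\sum_{l\notin H}d_la_la_l^\top+E_0,$$

where

$$\|E_0\|_\infty\le C\big(\varepsilon/R^2+\sqrt\Gamma\mu+\Gamma\mu^2\big)\le C_\eta\varepsilon/R^2.$$

The sum over $l\notin H$ lies between $-\eta\Sigma$ and $\eta\Sigma$. So $E_\pm=\eta(\Sigma-\hat\Sigma)\pm E_0$ satisfies the remaining constraints.

*Consequences of feasibility.* Take any feasible point and any $i,l\in\mathcal N$. The vectors $b=w_i\pm w_l$ have $\|b\|_1\le2R$ and $\|b\|_{\hat\Sigma}^2\le5$. Hence

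$$|b^\top(\hat M-\hat\Sigma(F_+-F_-)\hat\Sigma)b|\le9\eta.$$

We have $w_i^\top Mw_l=d_l\mathbf 1\{i=l\}$. Polarization and (11) therefore give

$$|w_i^\top\hat\Sigma(F_+-F_-)\hat\Sigma w_l-d_l\mathbf 1\{i=l\}|\le5\eta.$$

The constraints also give

$$\|\hat\Sigma w_l\|_{F_\pm}^2\le2\|w_l\|_{\hat\Sigma}^2\le3,\qquad\|\zeta_l\|_{F_\pm}^2\le\|F_\pm\|_1\|\zeta_l\|_\infty^2\le C\Gamma R^2\mu^2\le\eta^2.$$

Replacing $\hat\Sigma w_l$ by $a_l=\hat\Sigma w_l-\zeta_l$ and using Cauchy–Schwarz, we obtain

$$\|a_l\|_{F_\pm}\le2,\qquad|a_i^\top(F_+-F_-)a_l-d_l\mathbf 1\{i=l\}|\le13\eta. \tag{12}$$

Finally, $\mathrm{tr}(\Sigma F_\pm)\le2\Gamma+C\mu\Gamma R^2\le3\Gamma$.

*The Gaussian draw.* Write $g^\circ=G\gamma$, where $G=A^\top[F_+^{1/2},F_-^{1/2}]$ and $\gamma\sim N(0,I_{2p})$. The variances $\sigma_l^2$ of the $g_l^\circ$ sum to at most $6\Gamma$, and $\sigma_l^2\le8$ for $l\in\mathcal N$.

Let $\Lambda^2=32\log\Gamma$, which exceeds 192 for small $\eta$. Define the symmetric set

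$$\Omega=\Big\{\gamma:\ \max_{l\in\mathcal N}|(G\gamma)_l|\le\Lambda,\ \ \|G\gamma\|\le5\sqrt\Gamma\Big\}.$$

For $l\in\mathcal N$,

$$\Pr(|g_l^\circ|>\Lambda)\le2e^{-\Lambda^2/(2\sigma_l^2)}\le8\sigma_l^2\Lambda^{-2}e^{-\Lambda^2/32}.$$

These bounds sum to at most $1/4$. Markov's inequality for $\|G\gamma\|^2$ then gives $\Pr(\Omega)\ge1/2$.

Let $f=(F_+^{1/2}a_k,\,-F_-^{1/2}a_k)$. Then $\|f\|^2\le8$, $\|Gf\|\le7\sqrt\Gamma$ and $(Gf)_l=a_l^\top(F_+-F_-)a_k$.

For any vector $b$, a change of variables and the symmetry of $\Omega$ give

$$\Pr(\gamma\in b+\Omega)=e^{-\|b\|^2/2}\,\mathbb E[\mathbf 1_\Omega\cosh(b^\top\gamma)]\ge\tfrac12e^{-\|b\|^2/2}.$$

With $b=(\Lambda/\eta)f$, this probability is at least $\frac12\Gamma^{-128/\eta^2}$. On this event, (12) gives

$$|g_k^\circ|\ge\frac\Lambda\eta(\delta_0-14\eta)\ge\frac{\delta_0\Lambda}{2\eta},\qquad\max_{l\in\mathcal N\setminus\{k\}}|g_l^\circ|\le14\Lambda,\qquad\|g^\circ\|\le\frac{12\sqrt\Gamma\Lambda}\eta.$$

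Thus $\tau_k(g)\le\tau_0$. Since $\varrho_k\ge\kappa/4$ and $\varrho_l\le\bar\varrho$, the vector $g$ is $k$-dominated when $\eta$ is small. ∎

#### A.1.6 Properties of the Power Steps

**Proposition 3.** *Let $|\kappa_k|\ge\kappa/4$, and let $u$ be normalized and $k$-dominated with $\tau_k(u)\le\tau_0$. After $J$ power steps, $\tau_k\le C\sqrt{R\mu}$. Under A3, $\tau_k\le CR\mu$.*

*Proof.* Write $c=u^\circ$, $\tau=\tau_k(u)$, $t=\varrho_k|c_k|=\|c\|_*$ and $\vartheta=R\mu/t^{r+1}$. Since $\|c\|\ge1/2$, we have $|c_k|\ge1/(2+2\tau)$. By (6), $\vartheta\le C_\eta\varepsilon$. If $\tau\le1$, then moreover $\vartheta\le CR\mu$.

By domination, the target $y=D(c)c$ satisfies

$$\varrho_k|y_k|=t^{r+1},\qquad\|y_{-k}\|_*\le t^{r+1}/64,\qquad\|y_{-k}\|\le t^r\|c_{-k}\|/8.$$

By Lemma 2, $b=\mathrm{Las}(u,u)$ satisfies

$$\|b^\circ-y\|_*\le C\vartheta t^{r+1},\qquad\|b^\circ-y\|\le C\sqrt\vartheta\,t^r.$$

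The first bound shows that $b$ is $k$-dominated and that $|b_k^\circ|\ge t^r|c_k|/2$. The second then gives

$$\tau_k(b)\le\tau/4+C\sqrt\vartheta\,(1+\tau).$$

The right side is at most $\tau/2$ if $\tau\ge1$, and at most $\tau/4+C\sqrt{R\mu}$ otherwise. In both cases the hypotheses persist.

After $J-1$ steps, $\tau_k\le\tau_0n^{-2}+C\sqrt{R\mu}\le C\sqrt{R\mu}$, because $\tau_0\le n$ and $\mu\ge n^{-1/2}$. The last step preserves this bound.

Once $\tau\le C\sqrt{R\mu}$, we have $|y_k|\ge1/C$ and $\|y_{-k}\|_1\le C\tau^2$. So parts (ii) and (iii) of Lemma 2 give

$$\tau_k(b)\le C(\tau^2+\sqrt{R\mu}),\qquad\text{and under A3,}\quad\tau_k(b)\le C(\tau^2+R\mu). \tag{13}$$

Applying the second bound at the $J$-th step finishes the proof. ∎

### A.2 Proof of Theorem 1

Combine Propositions 1–3. For each $k$ with $|\kappa_k|\ge\kappa/4$, except with probability $(np)^{-3}$, the list $\mathcal U$ contains a vector $v_k$ with

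$$\min_\pm\|v_k^\circ\pm e_k\|\le C\sqrt{R\mu}\le C\sqrt\varepsilon.$$

Assume this for all such $k$. The total failure probability is then at most $1/(np)$.

*Every strong source is accepted.* Let $|\kappa_k|\ge\kappa$ and $u=v_k$. Then $|\hat T(u,u)|\ge\kappa-C\sqrt\varepsilon$. For any $v\in\mathcal U$, both $\hat T(u,v)$ and $\hat T(u,u)\hat S(u,v)^2$ lie within $C\sqrt\varepsilon$ of $\mathrm{sign}(u_k^\circ)^r\kappa_k(v^\circ(k))^2$, where $v^\circ(k)$ is the $k$-th entry of $v^\circ$. So $u$ is accepted.

*Every accepted vector is near a source.* Let $u$ be accepted. Put $c=u^\circ/\|u^\circ\|$ and $T=\sum_l\kappa_lc_l^m$. Then $|T|\ge\kappa/2-C\mu\ge\kappa/4$.

Choose $k$ to maximize $|\kappa_kc_k^r|$. Since $\sum_lc_l^2=1$, we have $|\kappa_kc_k^r|\ge|T|$. In particular $|\kappa_k|\ge\kappa/4$, so $v_k\in\mathcal U$. The test with $v=v_k$ gives

$$|T|(1-c_k^2)\le|\kappa_kc_k^r-Tc_k^2|\le\eta+C\sqrt\varepsilon\le2\eta.$$

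Thus $1-c_k^2\le8\eta/\kappa$. For small $\eta$, the vector $u$ is $k$-dominated and $\tau_k(u)\le C\sqrt\eta$.

*The output.* Two accepted vectors have $|\hat S|>1/2$ exactly when they are near the same source. Step 4 therefore keeps one vector for each index in a set $\hat I$ with the stated inclusions. By Proposition 3, the next $J$ steps give $\tau_k\le C\sqrt{R\mu}$.

We have $\mu^2\le C\mu_*^2\log n$, and $R\mu_*\log n\le1$ by (5). Hence

$$R^2\mu^2\le CR\mu_*. \tag{14}$$

Apply (13) to the final step, with $\mu_*$ in place of $\mu$. This gives

$$\tau_k\le C(R\mu+\sqrt{R\mu_*})\le C\sqrt{R\mu_*}.$$

After normalization and a choice of sign, $\|\hat w_k^\circ-e_k\|\le C(\tau_k+\mu_*)$. This is the claimed error bound.

Finally, $R\le n$, so the algorithm solves at most $(np)^{C_\eta}$ convex programs, each of polynomial size. ∎

### A.3 Proof of Theorem 2

Under A3, Proposition 3 gives $\tau_k\le CR\mu$ before the final step. By (13) and (14), the final step gives $\tau_k\le C(R^2\mu^2+R\mu_*)\le CR\mu_*$. Therefore

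$$\phi^2\|\hat w_k-w_k\|^2\le\|\hat w_k^\circ-e_k\|^2\le CR^2\mu_*^2.$$

Substitute $R^2=s/\phi^2$. ∎

### A.4 Proof of Theorem 3

(i) In the orthonormal Hermite basis, $h=\sum_{j\ge m}h_jH_j$ with $\sum_jh_j^2=\chi^2$. For unit vectors $v,v'$,

$$\mathbb E_{P_0}[H_i(v^\top x)H_j(v'^\top x)]=\mathbf 1\{i=j\}\langle v,v'\rangle^j.$$

Let $\mathcal L$ be the projection of $d\mathbb P/d\mathbb Q$ onto the polynomials of degree at most $q$. In the expansion of $\prod_i(1+h(v^\top x_i))$, only terms with at most $q/m$ factors of $h$ contribute to $\mathcal L$. For independent supports $S,S'$, put $X=|S\cap S'|$, so that $\langle v,v'\rangle=X/s\in[0,1]$. Then

$$\mathbb E_{\mathbb Q}\mathcal L^2\le\sum_{i\le q/m}\binom ni\chi^{2i}\,\mathbb E(X/s)^{mi}.$$

The $j$-th factorial moment of $X$ is at most $(s^2/p)^j\le1$. Hence $\mathbb EX^j$ is at most the $j$-th Bell number, which is at most $j^j$. So $\mathbb EX^{mi}\le q^{mi}$, and

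$$\mathbb E_{\mathbb Q}\mathcal L^2\le\exp\{\chi^2n(q/s)^m\}.$$

Since $\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f=\mathrm{cov}_{\mathbb Q}(f,\mathcal L)$, Cauchy–Schwarz proves the claim.

(ii) By the sparse Varshamov–Gilbert bound (Massart, 2007, Lemma 4.10), there are $\exp\{c\,s\log(p/s)\}$ nonnegative $(s-1)$-sparse unit vectors $z\in\mathbb R^{p-1}$ whose pairwise squared distances are at least $1/2$. Here $c>0$ is an absolute constant.

For $0<a\le1/2$, put $v_z=(\sqrt{1-a^2},az)$. These vectors are $s$-sparse. Their pairwise squared distances, minimized over sign, lie in $[a^2/2,2a^2]$. Since $1+h\ge1/2$,

$$\mathrm{KL}(P_v\|P_{v'})\le2\,\mathbb E_{P_0}\{h(v^\top x)-h(v'^\top x)\}^2\le2\,\mathrm{Lip}(h)^2\|v-v'\|^2.$$

Take $a^2$ to be a small multiple of $\min\{1,s\log(p/s)/n\}$ and apply Fano's inequality. ∎
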